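# CLASSICAL LIMIT OF THE KINEMATICAL BROWNIAN MOTION BEYOND CAUSTICS AND SHOCKS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The second Jacobi equality, perturbed by white noise of intensity $\hbar$, is studied with no smoothness assumption on the classical action. The limit $\hbar\to0$ is proved to exist for a general Tonelli Lagrangian, in every dimension and from every initial point. It is a random trajectory of least action. Its law is fixed by the set of initial velocities of these trajectories, together with the Lagrangian and the noise at the initial point, and its support contains all of them. For finitely many collinear velocities the probabilities are evaluated by factorising the solution of the Fokker–Planck equation. Three equidistant velocities receive the weights $1-e^{-1/2}$, $2e^{-1/2}-1$, $1-e^{-1/2}$. The limit can differ from that of Euclidean quantum theory.

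# 1 Introduction

This paper determines the classical limit of the Brownian motion obtained by adding noise to the second Jacobi equality. Let $S(\tau,x)$ be the least action from the point $x$ at time $\tau$ to a given point at time $t$, for $L=\frac m2|v|^2+V(x)$. Tchoffo and Beilinson [1] study the equation

$$dX_\tau=-\frac1m\nabla S(\tau,X_\tau)\,d\tau+\sqrt{\hbar/m}\;dB_\tau,\qquad X_0=x_0, \tag*{1.1}$$

where $B$ is a Wiener process. They factorise its transition density as

$$W(x_0,0;x,\tau)=e^{-[S(\tau,x)-S(0,x_0)]/\hbar}\,Z(x_0,0;x,\tau), \tag*{1.2}$$

where $Z$ is the Feynman–Kac kernel of $V_{eff}=V-\frac{\hbar}{2m}\Delta S$. They also state that, as $\hbar\to0$, $W$ concentrates on the classical trajectory. The process and formula 1.2 occur earlier in Elworthy and Truman [2]. Thompson [3] carried the formula across the cut locus for a free particle on a manifold.

The classical limit stated in [1] presupposes a single trajectory of least action. At a shock of $S$ there are several, possibly infinitely many and possibly degenerate. The drift is then discontinuous, and one faces a zero-noise selection problem.

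Such problems were solved in one dimension by Bafico and Baldi [4]. In several dimensions there are results for a jump across a hyperplane [5], for drifts depending on the ordering of the coordinates [6], and for an isolated singular point [7,8]. In these works the drift is regular outside a point or finitely many hyperplanes, whereas $\nabla S$ may have a far more complicated set of discontinuities. Eyink and Drivas [9] study backward trajectories at one-dimensional Burgers shocks. The opposite direction of time, in which particles fall into the shocks, is a different problem [10]. For the true Brownian bridge, the weights of the minimisers come from Laplace integrals and depend on the second variation and its degeneracies [11,12].

We establish the following properties, which to our knowledge are new.

1. The classical limit always exists, with no hypothesis on the number or degeneracy of the minimisers. This holds for Tonelli Lagrangians, general terminal costs and position-dependent noise (Theorem 3).
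2. For equation 1.1, the selected initial velocity has a law $\mu_K$ depending only on the set $K$ of minimising initial velocities. This law has support $K$, is continuous in $K$ and commutes with similarities (Theorem 1).
3. For finite $K$ on a line, $\mu_K$ is given by a linear differential system, which is solved in closed form for three points (Theorem 2).

The reduction to the long-time behaviour of a rescaled model equation follows Pilipenko and Proske [8]. Itô's formula for the potential of the drift is used in [7,13]. The new step combines it with the principle of least action to show that the mean velocity freezes after a time of order $\hbar$, whatever the structure of the singular set.

## 2 FREE PARTICLE

Consider a Lagrangian $\ell(v)$ of class $C^2$ on $\mathbb R^d$ with $\ell''>0$, an invertible matrix $\sigma_0$ and a nonempty compact set $K\subset\mathbb R^d$. Put

$$a_v(s,y)=s\,\ell(v)+\ell'(v)\cdot(y-sv),\qquad u(s,y)=\max_{v\in K}a_v(s,y).$$

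The function $u$ is convex and Lipschitz, and $-u$ plays the role of the action. Convexity of $\ell$ gives, for $s>0$,

$$u(s,sz)\le s\,\ell(z),\qquad\text{with equality for } z\in K. \tag*{2.1}$$

Let $\Pi(z)\in K$ be a Borel choice of a maximiser of $v\mapsto a_v(1,z)$. At every point of differentiability of $u$ with $s>0$, hence almost everywhere, the maximiser $v=\Pi(y/s)$ is unique and

$$\nabla u=\ell'(v),\qquad \partial_su+v\cdot\nabla u=\ell(v). \tag*{2.2}$$

The perturbed Jacobi equality becomes

$$dY_s=\Pi(Y_s/s)\,ds+\sigma_0\,dB_s,\qquad Y_0=0. \tag*{2.3}$$

By Girsanov's theorem it has a solution, unique in law, and $Y_s$ has a positive density. If $\ell$ is $\frac m2|v|^2$ plus an affine function, $\Pi(z)$ is the point of $K$ nearest to $z$. Equation 2.3 then resembles Eldan's stochastic localisation [14], with the nearest point in place of the posterior mean.

We need three tools. Throughout, $\|\cdot\|$ is the $L^2$ norm of a random variable, and $C$ is a constant that may change from line to line.

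**Itô's inequality.** Let $dX=\beta\,d\tau+\Sigma\,dB$ with bounded coefficients and $\Sigma\Sigma^T$ uniformly positive. Let $F(\tau,x)$ be Lipschitz, with $F-\lambda|x|^2$ concave in $x$ for some $\lambda\ge0$. Then, in integrated form,

$$dF(\tau,X_\tau)\le\big(\partial_\tau F+\beta\cdot\nabla F+\lambda\operatorname{tr}\Sigma\Sigma^T\big)d\tau+\nabla F\cdot\Sigma\,dB. \tag*{2.4}$$

Indeed, 2.4 holds for the mollifications of $F$, whose first derivatives converge boundedly almost everywhere. By Krylov's estimate [15, Ch. 2], $(\tau,X_\tau)$ spends zero time in any Lebesgue null set, so we can pass to the limit. The same argument applies up to the exit from a ball if the hypotheses on $F$ hold near that ball.

**Averaging.** For a process $\beta$ with values in a fixed ball, put

$$\bar\beta_s=\frac1s\int_0^s\beta_r\,dr,\qquad q(s)=\mathbb E\Big[\frac1s\int_0^s\ell(\beta_r)\,dr-\ell(\bar\beta_s)\Big].$$

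Since $\ell$ is uniformly convex on the ball, $\mathbb E\,\frac1s\int_0^s|\beta_r-\bar\beta_s|^2dr\le Cq(s)$. For $s/2\le s'\le s$, Jensen's inequality gives $|\bar\beta_{s'}-\bar\beta_s|^2\le\frac2s\int_0^s|\beta_r-\bar\beta_s|^2dr$. Therefore

$$\Big\|\sup_{s/2\le s'\le s}|\bar\beta_{s'}-\bar\beta_s|\Big\|\le C\sqrt{q(s)}. \tag*{2.5}$$

If $\beta$ takes its values in $K$, the same bound holds for $\|\operatorname{dist}(\bar\beta_s,K)\|$.

**Stability.** On $[0,R]$ let $dY^n=b^n(s,Y^n)ds+\sigma^n_s\,dB^n$, $Y^n_0=0$, with uniformly bounded coefficients and $\sigma^n_s\to\sigma_0$ in probability for each $s$. Suppose that

$$b^n(s,y_n)\to\Pi(y/s)\quad\text{whenever } s>0,\ y_n\to y \text{ and the maximiser at } y/s \text{ is unique}. \tag*{2.6}$$

Then $Y^n$ converges in law to the solution of 2.3.

To see this, note that the pairs $(Y^n,B^n)$ are tight. In any limit $(Y,B)$, the process $B$ is a Wiener process for the joint filtration, and $Y-\sigma_0B$ has a deterministic Lipschitz constant. By Girsanov's theorem $Y_s$ has a density. So, almost surely, the maximiser at $Y_s/s$ is unique for almost every $s$. Skorokhod's representation, 2.6 and dominated convergence show that $Y$ solves 2.3. Uniqueness in law concludes the argument.

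**Theorem 1.** *The solution of 2.3 has the following properties.*

1. *$Y_s/s$ converges almost surely to a random point $v_\infty\in K$, and*
$$\|Y_s/s-v_\infty\|\le Cs^{-1/4},\qquad s\ge1, \tag*{2.7}$$
*where $C$ depends only on $\ell$, $\sigma_0$ and a ball containing $K$.*
2. *The law $\mu_K$ of $v_\infty$ has support $K$.*
3. *The map $K\mapsto\mu_K$ is weakly continuous for the Hausdorff distance.*
4. *If $\ell$ is $\frac m2|v|^2$ plus an affine function and $\sigma_0=\kappa I$, $\kappa>0$, then $\mu_K$ depends on $K$ alone, and $\mu_{TK}=T_*\mu_K$ for every similarity $T$.*

*Proof.* Fix $w\in K$ and $R\ge0$. Start the equation at time $R$ from a point $y$ with $|y-Rw|\le\sqrt R$. Put $\beta_r=w$ for $r\le R$ and $\beta_r=\Pi(Y_r/r)$ for $r>R$. For $s\ge R$,

$$Y_s=s\bar\beta_s+(y-Rw)+\sigma_0(B_s-B_R).$$

Apply 2.4 to $-u$ with $\lambda=0$, and use 2.2 and the equality case of 2.1:

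$$\mathbb E\,u(s,Y_s)\ge u(R,y)+\mathbb E\int_R^s\ell(\beta_r)dr\ge\mathbb E\int_0^s\ell(\beta_r)dr-C\sqrt R .$$

On the other hand, 2.1 and the Lipschitz property of $u$ give

$$\mathbb E\,u(s,Y_s)\le s\,\mathbb E\,\ell(\bar\beta_s)+C\sqrt s .$$

Hence $q(s)\le Cs^{-1/2}$. Sum 2.5 over $s=2r,4r,8r,\dots$ It follows that $\bar\beta_s$ converges almost surely to a point $v_\infty$ of $K$, and

$$\|\bar\beta_r-v_\infty\|\le Cr^{-1/4},\qquad r\ge R,\ r>0. \tag*{2.8}$$

Since $B_s/s\to0$, $Y_s/s$ has the same limit. The choice $R=0$ proves property 1.

For $R>0$, take $r=R$ in 2.8. This gives $\|w-v_\infty\|\le CR^{-1/4}$ for the process started at $(R,y)$. The solution of 2.3 satisfies $|Y_R-Rw|\le\sqrt R$ with positive probability. By the Markov property and Chebyshev's inequality, $\mu_K$ charges the ball of radius $2CR^{-1/4}$ about $w$. As $R$ is arbitrary, property 2 follows.

If $K_n\to K$, maximisers for $K_n$ accumulate only at maximisers for $K$, so 2.6 holds. Thus $Y^n_R/R$ converges in law to $Y_R/R$. The bound 2.7 is uniform in $n$, which gives property 3.

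In the situation of property 4, $\Pi$ is the nearest-point map. Let $w\in\mathbb R^d$, let $O$ be orthogonal and let $c>0$. The processes

$$Y_s+sw,\qquad OY_s,\qquad c^{-1}Y_{c^2s},\qquad Y_s/\kappa$$

solve 2.3 with $(K,\kappa)$ replaced by $(K+w,\kappa)$, $(OK,\kappa)$, $(cK,\kappa)$ and $(K/\kappa,1)$ respectively. Their limiting velocities are $v_\infty+w$, $Ov_\infty$, $cv_\infty$ and $v_\infty/\kappa$. This proves property 4. ∎

In the situation of property 4, two points therefore receive the weights $\frac12,\frac12$. The vertices of a regular polygon, or the points of a sphere, receive the uniform law.

## 3 PARTICLE ON A LINE

Consider the situation of property 4 with $K$ finite and contained in a line. Only the component of $Y$ along the line matters, so we take $d=1$, $\ell=v^2/2$ and $\sigma_0=1$. Write

$$K=\{v_1<\dots<v_n\},\qquad c_j=\frac{v_j+v_{j+1}}2,\qquad h_j=\frac{v_{j+1}-v_j}2,\qquad 1\le j<n.$$

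**Theorem 2.** *Let $f_1,\dots,f_{n-1}$ solve*

$$f_i'(k)=-\sum_jh_j\,e^{-k|c_i-c_j|}f_j(k),\qquad f_i(0)=1. \tag*{3.1}$$

*Then*

$$\mu_K(\{v_i\})=1-\sum_jh_j\int_0^\infty e^{-k|v_i-c_j|}f_j(k)\,dk. \tag*{3.2}$$

*For $n=3$ put $\alpha=(v_2-v_1)/(v_3-v_1)$. The weights of $v_1$ and $v_3$ are $P(\alpha)$ and $P(1-\alpha)$, where*

$$P(\alpha)=1-{}_0F_1\Big(;\alpha;\frac{\alpha(1-\alpha)}4\Big)+\frac12\,{}_0F_1\Big(;\alpha+1;\frac{\alpha(1-\alpha)}4\Big). \tag*{3.3}$$

*Proof.* We have $u=a_{v_1}+\sum_j2h_j(y-c_js)^+$. Under the Wiener measure let $\Lambda^j$ be the local time of $y_s-c_js$ at zero, and put $A=\sum_jh_j\Lambda^j$. By Tanaka's formula, the Girsanov density of 2.3 is $\exp(u(s,y_s)-A_s)$. The density of $Y_s$ thus factorises as $e^{u(s,y)}Z(s,y)$, where

$$Z(s,y)=p_s(y)\,\mathbb E[e^{-A_s}\mid y_s=y],\qquad p_s(y)=(2\pi s)^{-1/2}e^{-y^2/2s}.$$

The identity $e^{-A_s}=1-\int_0^se^{-A_r}dA_r$, the Markov property and the occupation-time formula give Duhamel's equation

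$$Z(s,y)=p_s(y)-\sum_jh_j\int_0^sp_{s-r}(y-c_jr)\,Z(r,c_jr)\,dr.$$

Make the Appell transformation $Z(s,y)=p_s(y)\,\phi(1/s,y/s)$, so that $0\le\phi\le1$. Put $\eta=1/s$, $z=y/s$ and $\rho=1/r-1/s$. Since $p_{s-r}(y-cr)p_r(cr)/p_s(y)=r^{-1}p_\rho(z-c)$, we obtain

$$\phi(\eta,z)=1-\sum_jh_j\int_0^\infty p_\rho(z-c_j)\,\frac{\phi(\eta+\rho,c_j)}{\eta+\rho}\,d\rho. \tag*{3.4}$$

Equation 3.4 has at most one solution that is bounded at the points $z=c_j$. Indeed,

$$\int_0^\infty\rho^{-1/2}(\eta+\rho)^{-(i+1)/2}d\rho=\frac{\sqrt\pi\,\Gamma(i/2)}{\Gamma((i+1)/2)}\,\eta^{-i/2},\qquad i\ge1.$$

After $N$ iterations, the difference of two such solutions is therefore at most $C^{N+1}\eta^{-N/2}/\Gamma(\frac{N+1}2)$, which tends to zero.

We solve 3.4 by a Laplace transformation, as is done for quantum models with terms inversely proportional to time [16]. The kernel $e^{-k|x-x'|}$ is positive definite. Hence $\sum_ih_if_i^2$ is nonincreasing along 3.1, and the $f_i$ are bounded. Define

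$$f(k,z)=1-\sum_jh_j\int_0^ke^{-k'|z-c_j|}f_j(k')\,dk',$$

so that $f(k,c_j)=f_j(k)$. We claim that

$$\phi(\eta,z)=\int_0^\infty\eta k\,e^{-\eta k^2/2}f(k,z)\,dk. \tag*{3.5}$$

Insert 3.5 in the right side of 3.4 and use $\int_0^\infty p_\rho(x)e^{-\rho k^2/2}d\rho=e^{-k|x|}/k$. The result is $1+\int_0^\infty e^{-\eta k^2/2}\partial_kf\,dk$. An integration by parts turns this into 3.5, and uniqueness proves the claim.

As $\eta\to0$, formula 3.5 gives $\phi(\eta,z)\to f(\infty,z)$, uniformly for $z$ near $v_i$. Let $I_i$ be the interval on which $\Pi=v_i$. For $y\in sI_i$ we have $e^{u(s,y)}p_s(y)=p_s(y-v_is)$. Consequently

$$\mathbb P(Y_s/s\in I_i)=\int_{sI_i}p_s(y-v_is)\,\phi(1/s,y/s)\,dy\longrightarrow f(\infty,v_i),$$

which is 3.2.

For $n=3$, rescale $K$ so that $h_1=\alpha$ and $h_2=1-\alpha$. Then $c_2-c_1=1$, and the functions $F_j=e^{h_jk}f_j$ satisfy

$$F_1'=-h_2e^{-2h_2k}F_2,\qquad F_2'=-h_1e^{-2h_1k}F_1,\qquad F_1(0)=F_2(0)=1. \tag*{3.6}$$

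The coefficients are integrable, so $F_1$ and $F_2$ have finite limits. From 3.1 and 3.2,

$$\mu_K(\{v_1\})=1+\int_0^\infty e^{-h_1k}f_1'\,dk=h_1\int_0^\infty e^{-2h_1k}F_1\,dk=1-F_2(\infty).$$

Put $\zeta=h_1h_2e^{-2k}/4$. Termwise differentiation shows that

$$G_1={}_0F_1(;\alpha;\zeta),\qquad G_2=\tfrac12e^{-2\alpha k}\,{}_0F_1(;\alpha+1;\zeta)$$

solve the two differential equations in 3.6. Moreover $(G_1,G_2)\to(1,0)$ as $k\to\infty$. The Wronskian $G_1F_2-G_2F_1$ is constant, so $F_2(\infty)=G_1(0)-G_2(0)$. This is 3.3, and the weight of $v_3$ follows by reflection. ∎

For $\alpha=\frac12$ we get $P=1-\cosh\frac12+\sinh\frac12$. Three equidistant velocities thus have the weights

$$1-e^{-1/2},\qquad 2e^{-1/2}-1,\qquad 1-e^{-1/2}.$$

As $\alpha\to0$ the weights tend to $\frac14,\frac14,\frac12$, in agreement with the continuity in Theorem 1.

## 4 PARTICLE IN AN ARBITRARY FIELD

Consider a Tonelli Lagrangian on $\mathbb R^d$. By this we mean that $L(x,v)$ is of class $C^3$, $L_{vv}>0$, and $L(x,v)\ge\psi(|v|)$ for a function $\psi$ bounded below with $\psi(r)/r\to\infty$. Let $G:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ be lower semicontinuous, bounded below and finite somewhere. For $\tau<t$ define

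$$S(\tau,x)=\min_{\gamma(\tau)=x}\Big\{\int_\tau^tL(\gamma,\dot\gamma)\,dr+G(\gamma(t))\Big\}.$$

A fixed end point, as in [1], corresponds to $G=0$ at that point and $G=+\infty$ elsewhere. Let $K(\tau,x)$ be the set of initial velocities of the minimisers.

We use the following standard facts of the calculus of variations (see [17, Ch. 6] and [18, Appendix B]). The bounds are uniform on compact subsets of $\{\tau<t\}$.

**(A)** Minimisers exist, solve the Euler–Lagrange equation and are bounded in $C^2$. The map $(\tau,x)\mapsto K(\tau,x)$ has a closed graph.

**(B)** For every Lipschitz path $\gamma$ and $\tau<\tau'<t$,

$$S(\tau,\gamma(\tau))\le\int_\tau^{\tau'}L(\gamma,\dot\gamma)\,dr+S(\tau',\gamma(\tau')).$$

Equality holds exactly when $\gamma$ is an initial piece of a minimiser.

**(C)** For $v\in K(\tau,x)$, with $p=L_v(x,v)$ and $\mathcal E=p\cdot v-L(x,v)$,

$$S(\tau',x')\le S(\tau,x)+\mathcal E(\tau'-\tau)-p\cdot(x'-x)+C\big(|\tau'-\tau|^2+|x'-x|^2\big).$$

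The general cost $G$ adds no difficulty. Comparison with a straight path and superlinearity confine the minimisers to a compact set, and conservation of energy then bounds their speed. For (C), one reparametrises a minimiser affinely, adds an affine displacement vanishing at time $t$, and expands the action to second order.

By (C), $S$ is locally Lipschitz and locally semiconcave. Let $b(\tau,x)\in K(\tau,x)$ be a Borel selection. Wherever $S$ is differentiable, (C) gives

$$L_v(x,b)=-\nabla S,\qquad \partial_\tau S+b\cdot\nabla S=-L(x,b). \tag*{4.1}$$

The first relation is the second Jacobi equality. We perturb it as follows:

$$dX_\tau=b(\tau,X_\tau)\,d\tau+\sqrt\hbar\,\sigma(X_\tau)\,dB_\tau,\qquad X_0=x_0. \tag*{4.2}$$

Here $\sigma$ is locally Lipschitz and invertible. By Girsanov's theorem, 4.2 has a solution, unique in law up to a possible explosion. Equation 1.1 is the case $L=\frac m2|v|^2+V$, $\sigma=m^{-1/2}I$.

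Put $K=K(0,x_0)$, $\ell=L(x_0,\cdot)$ and $\sigma_0=\sigma(x_0)$. Let $\mu_K$ be the corresponding law of Theorem 1, and let $\gamma_v$ be the minimiser with initial velocity $v\in K$.

**Theorem 3.** *For every $x_0$ and every $0<t'<t$, the solution of 4.2 has the following properties.*

1. *As $\hbar\to0$, the probability of explosion before $t'$ tends to zero, and*
$$\operatorname{Law}(X)\longrightarrow\int_K\delta_{\gamma_v}\,\mu_K(dv)\quad\text{weakly on } C([0,t'];\mathbb R^d). \tag*{4.3}$$
*In particular $W(x_0,0;x,\tau)\to\int_K\delta(x-\gamma_v(\tau))\,\mu_K(dv)$ for $0<\tau<t$.*
2. *If $\tau\to0$ and $\hbar/\tau\to0$, the law of $(X_\tau-x_0)/\tau$ tends to $\mu_K$.*

*Proof.* Take a closed ball $Q$ about $x_0$, of radius $r_0$, whose interior contains all the $\gamma_v$. Let $\pi$ be the projection onto $Q$, and replace the coefficients of 4.2 by $b(\tau,\pi x)$ and $\sigma(\pi x)$. Let $\theta$ be the minimum of $t'$ and the first time $X$ reaches $\partial Q$. The law of $X$ up to $\theta$ is unchanged. We shall show that $\mathbb P(\theta<t')\to0$, so it suffices to treat this modified equation. Write

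$$X=\xi+\sqrt\hbar\,N,\qquad \xi_\tau=x_0+\int_0^\tau\beta_r\,dr,\qquad\beta_r=b(r,\pi X_r),\qquad N_\tau=\int_0^\tau\sigma(\pi X_r)\,dB_r .$$

By (A), $|\beta|\le b_*$ for a constant $b_*\ge1$. Below, $\hbar\le1$ and the constants do not depend on $\hbar$.

*Step 1: the action of the drift.* By 2.4 and 4.1, for $\tau\le\theta$,

$$S(\tau,X_\tau)+\int_0^\tau L(X_r,\beta_r)\,dr\le S(0,x_0)+C\hbar\tau+\sqrt\hbar\,M_\tau,$$

where $M$ is a martingale with $\langle M\rangle_\tau\le C\tau$. Replace $X$ by $\xi$, using the local Lipschitz property of $S$ and $L$. This gives

$$S(\tau,\xi_\tau)+\int_0^\tau L(\xi_r,\beta_r)\,dr\le S(0,x_0)+e_\tau,\qquad\tau\le\theta, \tag*{4.4}$$

where

$$e_\tau=C\Big(\hbar\tau+\sqrt\hbar\,\sup_{r\le\tau}\big(|N_r|+|M_r|\big)\Big).$$

By Doob's inequality, $\|e_\tau\|\le C\sqrt{\hbar\tau}$.

*Step 2: concentration on minimisers.* Consider deterministic $b_*$-Lipschitz paths $\xi^n$ from $x_0$ that satisfy 4.4 at times $\theta_n\le t'$, with errors tending to zero. Along a subsequence, $\xi^n$ converges uniformly and $\theta_n$ converges. The action is lower semicontinuous, so the limit path gives equality in (B). Along this subsequence, therefore, $\sup_{[0,\theta_n]}|\xi^n-\gamma_v|\to0$ for some $v\in K$.

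Since $e_{t'}$ and $\sqrt\hbar\sup|N|$ tend to zero in probability, it follows that

$$\min_{v\in K}\,\sup_{\tau\le\theta}|X_\tau-\gamma_v(\tau)|\to0\quad\text{in probability}.$$

The $\gamma_v$ stay at a positive distance from $\partial Q$, so $\mathbb P(\theta<t')\to0$. They also form a compact set of paths. Hence the laws of $X$ are relatively compact as $\hbar\to0$, and every limit has the form $\int_K\delta_{\gamma_v}\,\nu(dv)$.

*Step 3: freezing of the velocity.* Let $\tau\le\delta_0=\min(t',r_0/2b_*)$. Apply (B) to the straight path from $x_0$ to $\xi_\tau$, whose velocity is $\bar\beta_\tau$:

$$S(0,x_0)\le\tau\,\ell(\bar\beta_\tau)+C\tau^2+S(\tau,\xi_\tau).$$

Combine this with 4.4 and with $L(\xi_r,\beta_r)\ge\ell(\beta_r)-C\tau$. On the event $\{\theta\ge\tau\}$ we arrive at

$$\int_0^\tau\ell(\beta_r)\,dr-\tau\,\ell(\bar\beta_\tau)\le C\tau^2+e_\tau .$$

On the complementary event $\sqrt\hbar\sup_{r\le\tau}|N_r|\ge r_0/2$, so its probability is at most $C\hbar\tau$. There the left side is at most $C\tau$. Consequently

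$$q(\tau)\le C\big(\tau+\sqrt{\hbar/\tau}\,\big).$$

Let $R\ge1$ and $R\hbar\le\delta\le\delta_0$. Sum 2.5 over the times $\delta,\delta/2,\delta/4,\dots$ that are at least $R\hbar$. Both resulting series are geometric. Adding the noise terms, for which $\|\sqrt\hbar N_\tau/\tau\|\le C\sqrt{\hbar/\tau}$, we obtain

$$\Big\|\frac{X_\delta-x_0}{\delta}-\frac{X_{R\hbar}-x_0}{R\hbar}\Big\|\le C\big(\delta^{1/2}+R^{-1/4}\big). \tag*{4.5}$$

*Step 4: times of order $\hbar$.* The process $Y^\hbar_s=(X_{\hbar s}-x_0)/\hbar$ has drift $b(\hbar s,\pi(x_0+\hbar y))$, and its noise coefficient tends to $\sigma_0$. We verify 2.6.

Let $y_\hbar\to y$, and put $x_\hbar=x_0+\hbar y_\hbar$ and $v_\hbar=b(\hbar s,x_\hbar)$. By (A), every limit point of $v_\hbar$ lies in $K$. Use (C) first at $(0,x_0)$ with any $w\in K$, and then at $(\hbar s,x_\hbar)$ with $v_\hbar$:

$$S(\hbar s,x_\hbar)\le S(0,x_0)-\hbar\,a_w(s,y_\hbar)+C\hbar^2,$$

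$$S(0,x_0)\le S(\hbar s,x_\hbar)+\hbar\,a_{v_\hbar}(s,y_\hbar)+C\hbar^2 .$$

Adding these gives $a_{v_\hbar}(s,y_\hbar)\ge a_w(s,y_\hbar)-C\hbar$. Every limit point of $v_\hbar$ therefore maximises $a_v(s,y)$ over $K$, which proves 2.6. By stability, $(X_{R\hbar}-x_0)/R\hbar$ converges in law to $Y_R/R$.

*Step 5: identification of the limit.* Let $D$ be the bounded-Lipschitz distance between laws. From 4.5, Step 4 and 2.7,

$$\limsup_{\hbar\to0}\ \sup_{R\hbar\le\tau\le\delta}D\Big(\operatorname{Law}\frac{X_\tau-x_0}\tau,\ \mu_K\Big)\le C\big(\delta^{1/2}+R^{-1/4}\big).$$

Letting $\delta\to0$ and $R\to\infty$ proves property 2. By (A), $|(\gamma_v(\delta)-x_0)/\delta-v|\le C\delta$ on $K$. Taking $\tau=\delta$, we see that every $\nu$ from Step 2 satisfies $D(\nu,\mu_K)\le C(\delta^{1/2}+R^{-1/4})$. Hence $\nu=\mu_K$, which proves 4.3. ∎

**Scope.** Every compact set $K$ occurs. Take $L=|v|^2/2$ and $x_0=0$, with $G(z)=-|z|^2/2t$ on $tK$ and $G=+\infty$ elsewhere.

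The proof uses only (A)–(C), which also hold for the oscillator of [1] when $\omega t<\pi$. An additional locally bounded drift of order $\hbar$ changes the stopped law by a relative entropy $O(\hbar)$. The theorem is thus insensitive to the Itô or Stratonovich convention.

**The effective potential.** For equation 1.1, formula 1.2 survives beyond shocks, by the argument used for the cut locus in [3]. Apply Itô's formula to mollifications $S_\varepsilon$ under the Wiener measure of variance $\hbar/m$. All the other terms converge, so

$$A_\tau=\lim_{\varepsilon\to0}\int_0^\tau\Delta S_\varepsilon(r,x_r)\,dr$$

exists in probability. By 4.1, the Girsanov density of 1.1 before explosion is

$$\exp\Big[-\frac{S(\tau,x_\tau)-S(0,x_0)}\hbar-\frac1\hbar\int_0^\tau V(x_r)\,dr+\frac{A_\tau}{2m}\Big].$$

This is 1.2, with $\Delta S$ understood as a measure. Its singular part is nonpositive, so shocks act as repulsive walls in $V_{eff}$.

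**Comparison with Euclidean quantum theory.** The Euclidean bridge is the Brownian bridge of variance $\hbar/m$ weighted by $\exp(-\hbar^{-1}\int V)$. Its classical limit can differ from 4.3. Take $d=2$, $m=1$, both end points at the origin, and

$$V=(1-x_1^2)^2+\chi(x_1)\,x_2^2 .$$

Here $\chi$ is smooth and bounded, zero for $x_1\le0$ and positive for $x_1>0$. Choose $t$ so large that the path at rest is not a minimiser.

Every minimiser has $x_2\equiv0$, and its first component minimises an even problem. Then $|x_1|$ is also a minimiser and is smooth. By uniqueness for the Euler–Lagrange equation, $x_1$ has no zero in $(0,t)$. Thus $K=-K$ and $0\notin K$. By Theorems 1 and 3, the kinematical motion goes to the right with limiting probability $\frac12$.

In the Euclidean bridge, write $x_2=\sqrt\hbar\,B^\circ$, with $B^\circ$ a standard Brownian bridge, and integrate $B^\circ$ out. What remains is a symmetric law for $x_1$, multiplied by

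$$\mathbb E\exp\Big[-\int_0^t\chi(x_1(r))\,(B^\circ_r)^2\,dr\Big].$$

By the Laplace principle, the symmetric law concentrates on the minimisers. The extra factor is continuous in $x_1$ and independent of $\hbar$. It equals $1$ on the left minimisers, and by compactness it is at most some $q_0<1$ on the right ones. The Euclidean probability of going to the right therefore has upper limit at most $q_0/(1+q_0)<\frac12$.

**CONCLUSION**

The kinematical Brownian motion has a classical limit from every initial point, including points of caustics and shocks. The trajectory is chosen during a time of order $\hbar$, according to the free equation 2.3, and the choice is then preserved by estimate 4.5. For a particle of constant mass, the field influences this choice only through the set $K$ of minimising initial velocities, which is not so for the Euclidean bridge. The law $\mu_K$ was evaluated for symmetric sets and for finite collinear sets. We have not obtained a closed form for a general triangle of velocities, nor a rate of convergence in 4.3.
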